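\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=460pt,top=3.3cm,bottom=3.3cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\ker}{\mathcal{N}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\Large A short proof of algebraic stability for front-type modulated waves\\[3pt]
in Ginzburg-Landau equations}\\[12pt]
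Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{0.8\textwidth}
\small\textbf{Abstract.}
Beyn and D\"oding showed that spectrally stable fronts between the zero state and
a homogeneous oscillation of the complex Ginzburg-Landau equation are stable with
asymptotic phase under algebraically localized perturbations. We give a short
proof under the same assumptions. It also improves the rate: for $1\le p\le k$, a
small perturbation with spatial weight of order $k+p$ decays like $t^{-p}$ in the
norm with weight of order $k$. We subtract from the linearized flow a cut-off
solution of the constant coefficient equation at $+\infty$. This solution is
controlled by a Gaussian bound, and the remainder lies in a space in which the
linearization has a spectral gap. A contraction and the intermediate value
theorem then solve the nonlinear problem.
\end{minipage}
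\end{center}

\section{Introduction}

Let $\alpha\in\C$ have positive real part and let $G:\R\to\C$ be smooth. The
parabolic equation
\begin{equation}\label{CGL}
 U_t=\alpha U_{xx}+G(|U|^2)U,\qquad x\in\R,\ t\ge0,
\end{equation}
contains the quintic Ginzburg-Landau equation as the case
$G(r)=\beta_0+\beta_2r+\beta_4r^2$. A front-type modulated wave is a solution
\begin{equation}\label{wave}
 U_\star(x,t)=e^{-i\omega t}V_\star(x-ct),\qquad
 V_\star(-\infty)=0,\quad V_\star(+\infty)=V_\infty\neq0,
\end{equation}
with $c>0$. We treat the bistable case, in which both end states are stable.
Since \eqref{CGL} is invariant under rotations of $U$, the state at $+\infty$
has a neutral mode, and the essential spectrum of the linearization $L$ at the
wave reaches the origin.

Beyn and D\"oding \cite[Theorem 2.1]{BD24} proved, under spectral assumptions,
that the wave is nevertheless stable in the Sobolev spaces $H^1_k$ with weight
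$(1+x^2)^{k/2}$. For $\frac92<m<m+\mu\le k$ and small perturbations in
$H^1_{k+m+\mu}$, they obtain the rate $t^{1-m^*/2}$ for the profile in $H^1_k$
and the rate $t^{2-m^*/2}$ for its position, with a certain $m^*\le m$. Our
purpose is to give a simple proof of this theorem. In the frame of the wave,
with profile $v_\star$ and initial perturbation $u_0$, we show
\begin{equation}\label{informal}
 \|u(t)-v_\star(\cdot-\tau_\infty)\|_{H^1_k}
 \le K(1+t)^{-p}\|u_0\|_{H^1_{k+p}},\qquad 1\le p\le k.
\end{equation}
Their theorem follows on taking $p=m+\mu$. In addition, \eqref{informal} lowers
the threshold $\frac92$ to $1$. In the stated range it converts the loss of
spatial weight fully into temporal decay, as was expected in
\cite[Introduction]{BD24}.

The only earlier proof known to us is the one in \cite{BD24}. It rests on
resolvent estimates up to the point where the essential spectrum meets the
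imaginary axis. These require exponential trichotomies with a new roughness
theorem, an expansion of the critical spatial eigenvalue, and an analysis of the
embedded eigenvalue $0$ by means of the adjoint equation. A modulation equation
and a Gronwall lemma with algebraic kernels then give nonlinear stability. None
of these steps is needed below. Let $L_+$ be the limit of $L$ at $+\infty$ and
let $\chi$ be a cut-off to the right half-line. We write
\begin{equation}\label{idea}
 e^{tL}v=\chi e^{tL_+}v+\text{remainder}.
\end{equation}
The first term is a convolution with a kernel that obeys a Gaussian bound and
moves to the left with speed $c$. Its value at $x\ge0$ comes essentially from
the data near $x+ct$, which explains the rate $t^{-p}$. The remainder solves the
linearized equation with an initial value and a forcing that decay exponentially
as $x\to+\infty$. On such functions $L$ has a spectral gap.

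The ingredients have well-known precedents. Exponential weights that open a
spectral gap go back to Sattinger \cite{Sat}. Beyn and D\"oding applied them to
the waves \eqref{wave} in \cite{BD21}, and our Lemma \ref{gap} is a one-sided
variant of their spectral result. For viscous shocks, algebraic weights were
traded for algebraic decay by energy estimates in \cite{KM,MN}, by resolvent
estimates in \cite{JGK}, and by pointwise Green's function bounds in \cite{How}.
Kapitula \cite{Kap} used resolvent estimates for a class of waves that includes
special cases of \eqref{wave}. The transport mechanism is the same here, but the
only kernel we have to estimate belongs to an equation with constant
coefficients.

The splitting \eqref{idea} is a time-domain counterpart of the far-field/core
decompositions of the resolvent used by Avery and Scheel \cite{AS} and by Avery,
Carter and de Rijk \cite{ACR}. Our situation is easier than theirs, because the
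neutral mode travels towards the front. Transferring decay from a small space to
a larger one by Duhamel's formula is also the principle of the enlargement
theory of Gualdani, Mischler and Mouhot \cite{GMM}. The nonlinear step is the
classical Lyapunov-Perron construction with a constant phase; compare
\cite{Sat} and \cite[Ch.~5]{Hen}.

Section \ref{secmain} contains the assumptions and the main result. In Section
\ref{secspec} we bound the symbol of $L_+$ and deduce the spectral gap. Section
\ref{secsemi} turns \eqref{idea} into a decay estimate (Theorem \ref{linear}).
The nonlinear problem is set up in Section \ref{secdec} and solved in Section
\ref{secnl}. Appendix \ref{app} reproves the exponential convergence of the
profile, so that only textbook results are used without proof.

\section{Assumptions and main results}\label{secmain}

We keep the setting of \cite{BD24}. Identify $\C$ with $\R^2$, write
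$\alpha=\alpha_1+i\alpha_2$ and $G=g_1+ig_2$, and put
\[
 A=\begin{pmatrix}\alpha_1&-\alpha_2\\ \alpha_2&\alpha_1\end{pmatrix},\quad
 g=\begin{pmatrix}g_1&-g_2\\ g_2&g_1\end{pmatrix},\quad
 S_\omega=\begin{pmatrix}0&-\omega\\ \omega&0\end{pmatrix},\quad
 F(u)=S_\omega u+g(|u|^2)u.
\]
Let $v_\star,v_\infty$ correspond to $V_\star,V_\infty$. In coordinates that
move and rotate with the wave, $v_\star$ is an equilibrium and the perturbed
problem reads
\begin{equation}\label{IVP}
 u_t=Au_{xx}+cu_x+F(u),\qquad u(0)=v_\star+u_0 .
\end{equation}
The linearization at $v_\star$ is
\[
 L=A\partial_x^2+c\partial_x+DF(v_\star).
\]
Consider it on $L^2$ with domain $H^2$, and let $\sigma_{\rm pt}(L)$ be the set
of those $s$ in its spectrum $\sigma(L)$ for which $sI-L$ is Fredholm of index
$0$. Kernels are denoted by $\ker$, and spaces are complexified in spectral
statements. The following four assumptions are those of \cite{BD24}. They are in
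force throughout.

\begin{assumption}\label{A1}
We have $\alpha_1>0$, $g\in C^3(\R,\R^{2,2})$ and $g_1(0)<0$.
\end{assumption}

\begin{assumption}\label{A2}
A wave \eqref{wave} is given with $v_\star\in C^2_b(\R,\R^2)$, $c>0$,
$\omega\neq0$, $v_\infty=(|v_\infty|,0)^\top$ and $g_1'(|v_\infty|^2)<0$.
\end{assumption}

\begin{assumption}\label{A3}
We have $\alpha_1g_1'(|v_\infty|^2)+\alpha_2g_2'(|v_\infty|^2)<0$.
\end{assumption}

\begin{assumption}\label{A4}
The set $\sigma_{\rm pt}(L)$ lies in $\{\Re s<-\beta_E\}$ for some $\beta_E>0$,
and the kernels of $L$ and of its square are one-dimensional.
\end{assumption}

As $v_\star$ has limits and $v_{\star,xx}$ is bounded, $v_{\star,x}$ tends to $0$
at $\pm\infty$. By the stationary equation $v_{\star,xx}$ has limits too, and
these must vanish. Thus $F(v_\infty)=0$, which means
\begin{equation}\label{rest}
 g(|v_\infty|^2)=-S_\omega .
\end{equation}

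Let $\eta(x)=(1+x^2)^{1/2}$. For $k\ge0$ and $j=0,1,2$, the space $H^j_k$ is
defined by the norm
\[
 \|v\|_{H^j_k}^2=\sum_{i=0}^j\|\eta^k\partial_x^iv\|_{L^2}^2,
\]
which is equivalent to $\|\eta^kv\|_{H^j}^2$. We write $L^2_k=H^0_k$. A solution
of \eqref{IVP} on $[0,T)$ is understood to satisfy
$u-v_\star\in C((0,T),H^2_k)\cap C^1([0,T),L^2_k)$. Constants $C$ depend only on
the equation, the wave and the weights.

\begin{theorem}\label{main}
Suppose that Assumptions \ref{A1}--\ref{A4} hold and that $1\le p\le k$. There
are $\varepsilon_0>0$ and $K\ge1$ with the following property. If $u_0\in H^2_k$
and $\|u_0\|_{H^1_{k+p}}<\varepsilon_0$, then \eqref{IVP} has a unique global
solution. It is of the form
\[
 u(t)=v_\star(\cdot-\tau_\infty)+w(t),\qquad \tau_\infty\in\R,\quad
 w\in C([0,\infty),H^2_k)\cap C^1([0,\infty),L^2_k),
\]
and
\begin{equation}\label{mainest}
 |\tau_\infty|+(1+t)^p\|w(t)\|_{H^1_k}\le K\|u_0\|_{H^1_{k+p}},\qquad t\ge0 .
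\end{equation}
\end{theorem}

\begin{corollary}[{\cite[Theorem 2.1]{BD24}}]\label{BD}
Let $\frac92<m<m+\mu\le k$ and set $m^*=\lfloor m\rfloor+\max(0,2q-1)$, where
$q=m-\lfloor m\rfloor$. There are $\varepsilon_0,C_\infty>0$ and $K\ge1$ such
that, for $u_0\in H^2_k$ with
$\varepsilon:=\|u_0\|_{H^1_{k+m+\mu}}<\varepsilon_0$, problem \eqref{IVP} has a
unique global solution. It can be written as
$u(t)=v_\star(\cdot-\tau(t))+w(t)$ with $\tau\in C^1([0,\infty),\R)$ and
$w\in C((0,\infty),H^2_k)\cap C^1([0,\infty),L^2_k)$, where for some
$\tau_\infty\in\R$ and all $t\ge0$
\[
 \|w(t)\|_{H^1_k}\le K\varepsilon(1+t)^{-\frac{m^*-2}{2}},\qquad
 |\tau(t)-\tau_\infty|\le K\varepsilon(1+t)^{-\frac{m^*-4}{2}},\qquad
 |\tau_\infty|\le C_\infty\varepsilon .
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $p=m+\mu$, set $\tau(t)\equiv\tau_\infty$, and
note that $p>m\ge m^*$.
\end{proof}

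The proof in \cite{BD24} selects a particular function $\tau(t)$ by a phase
condition. Remark \ref{phase} shows that the rate $(1+t)^{-p}$ holds for that
choice as well.

\section{Spectral analysis of the linearized operator}\label{secspec}

\subsection{The limit operators and their symbols}

The limits of $L$ at $\pm\infty$ are $L_\pm=A\partial_x^2+c\partial_x+C_\pm$,
with symbols $D_\pm(\nu)=-\nu^2A+ic\nu I+C_\pm$. By \eqref{rest},
\[
 C_-=S_\omega+g(0),\qquad
 C_+=\begin{pmatrix}\sigma_1&0\\ \sigma_2&0\end{pmatrix},\qquad
 \sigma_j=2|v_\infty|^2g_j'(|v_\infty|^2).
\]
Assumptions \ref{A2} and \ref{A3} say that $\sigma_1<0$ and
$\alpha_1\sigma_1+\alpha_2\sigma_2<0$. We use the Euclidean operator norm for
matrices.

\begin{lemma}\label{symbol}
There are $M,b,\theta>0$ such that
\[
 \big|e^{t(C_+-(\nu+i\xi)^2A)}\big|\le Me^{(b\xi^2-\theta\nu^2)t}
 \qquad\text{for all }\nu,\xi\in\R,\ t\ge0 .
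\]
\end{lemma}

\begin{proof}
Choose $\theta>0$ so small that $\tilde\alpha=\alpha_1-2\theta$ satisfies
$\tilde\alpha>0$ and $\tilde\alpha\sigma_1+\alpha_2\sigma_2\le0$. The real matrix
$E=C_+-\nu^2(A-2\theta I)$ has
\[
 \tr E=\sigma_1-2\tilde\alpha\nu^2<0,\qquad
 \det E=(\tilde\alpha^2+\alpha_2^2)\nu^4
        -(\tilde\alpha\sigma_1+\alpha_2\sigma_2)\nu^2\ge0 .
\]
So its eigenvalues can be ordered such that $\Re\lambda_1\le0$ and
$\Re\lambda_2\le\frac12\tr E$. In a suitable orthonormal basis of $\C^2$, the
matrix $E$ is triangular with an off-diagonal entry $\gamma$, $|\gamma|\le|E|$.
The off-diagonal entry of $e^{tE}$ is then
$\gamma\int_0^te^{(t-s)\lambda_1+s\lambda_2}ds$. Hence
\[
 |e^{tE}|\le1+\frac{2|E|}{|\tr E|}\le M
\]
with $M$ independent of $\nu$ and $t$. By Gronwall's inequality,
$|e^{t(E+E')}|\le Me^{M|E'|t}$ for every matrix $E'$. It remains to write
\[
 C_+-(\nu+i\xi)^2A=E+E'-2\theta\nu^2I,\qquad E'=(\xi^2-2i\xi\nu)A,
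\]
and to note that $M|E'|\le\theta\nu^2+b\xi^2$ for $b=M|A|+M^2|A|^2/\theta$.
\end{proof}

The Hermitian part of $D_-(\nu)$ is $(g_1(0)-\alpha_1\nu^2)I$. Together with
Lemma \ref{symbol} this gives, for real $\nu$ and $\xi$,
\begin{equation}\label{disp}
 \sigma(D_-(\nu))\subset\{\Re s\le g_1(0)\},\qquad
 \sigma(D_+(\nu+i\xi))\subset\{\Re s\le b\xi^2-c\xi-\theta\nu^2\}.
\end{equation}
The next lemma is due to Beyn and D\"oding \cite[Section 2]{BD21}. We derive it
from \eqref{disp} in Appendix \ref{app}. From now on we write
$\varphi=v_{\star,x}$. Note that $\varphi\neq0$, and that $L\varphi=0$ by
differentiation of the stationary equation.

\begin{lemma}\label{profile}
There is $\mu_\star>0$ such that
$|\varphi|+|\varphi_x|+|\varphi_{xx}|\le Ce^{-\mu_\star|x|}$ on $\R$. In
particular, $|v_\star(x)-v_\infty|\le Ce^{-\mu_\star x}$ for $x\ge0$.
\end{lemma}

\subsection{A spectral gap for a one-sided exponential weight}

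Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on
$[1,\infty)$. We use three standard facts about an operator
$\cL=A\partial_x^2+B_1(x)\partial_x+B_0(x)$ on $L^2$ with domain $H^2$, whose
coefficients are continuous and have finite limits at $\pm\infty$. The limit
operators are denoted by $\cL_\pm$.

\begin{itemize}
\item[(F1)] $\cL$ generates an analytic semigroup. It is strongly continuous on
$L^2$, $H^1$ and $H^2$, and $\|e^{t\cL}\|_{H^i\to H^j}\le Ct^{-(j-i)/2}$ for
$0\le i\le j\le2$ and $0<t\le1$.

\item[(F2)] If the spectrum of $\cL$ in $\{\Re s\ge0\}$ consists of an isolated,
algebraically simple eigenvalue $0$ with spectral projector $P$, then
$\|e^{t\cL}-P\|_{L^2\to L^2}$ decays exponentially.

\item[(F3)] Let $\Omega\subset\C$ be connected and contain all large real
numbers. Suppose that it contains no eigenvalue of the symbols of $\cL_\pm$ at
any real $\nu$. Then $sI-\cL$ is Fredholm of index $0$ for $s\in\Omega$, and
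every point of $\sigma(\cL)\cap\Omega$ is an isolated eigenvalue of finite
algebraic multiplicity.
\end{itemize}
For (F1) and (F2) see \cite[Sections 1.3--1.5]{Hen}, and for (F3) see
\cite[Ch.~3]{KP}. The reason for (F3) is that
$\chi(sI-\cL_+)^{-1}+(1-\chi)(sI-\cL_-)^{-1}$ inverts $sI-\cL$ up to compact
operators, so that the analytic Fredholm theorem applies.

Given $k\ge0$, fix $a$ with $0<a<\min(\mu_\star,c/b)$ and define
\[
 \rho(x)=\eta(x)^k(1+e^{ax}),\qquad Y^j=\{v:\rho v\in H^j\},\qquad
 \|v\|_{Y^j}=\|\rho v\|_{H^j}.
\]
Then $Y^j\subset H^j_k\subset H^j$ with continuous embeddings. The operators
$\eta^kL\eta^{-k}$ and $\rho L\rho^{-1}$ are of the above type. Hence (F1) holds
for $L$ in the scales $H^j_k$ and $Y^j$ as well. By uniqueness for the linear
Cauchy problem, the resulting semigroups are restrictions of the one on $L^2$.

\begin{lemma}\label{gap}
There are $\beta>0$ and a bounded linear functional $\ell_0:Y^0\to\R$ such that
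$R_0(t)v:=e^{tL}v-\ell_0(v)\varphi$ satisfies, for $t>0$,
\[
 \|R_0(t)v\|_{Y^1}\le Ce^{-\beta t}\|v\|_{Y^1},\qquad
 \|R_0(t)v\|_{Y^1}\le Ct^{-1/2}e^{-\beta t}\|v\|_{Y^0}.
\]
\end{lemma}

\begin{proof}
First consider $L$ on $L^2$. By \eqref{disp} with $\xi=0$ and by
$\sigma(D_+(0))=\{0,\sigma_1\}$, fact (F3) applies with
$\Omega=\{\Re s\ge0\}\setminus\{0\}$. An eigenvalue in this set would therefore
belong to $\sigma_{\rm pt}(L)$, which Assumption \ref{A4} excludes.

Next consider $L$ on $Y^0$, or equivalently $\cL=\rho L\rho^{-1}$ on $L^2$.
Conjugation replaces $\partial_x$ by $\partial_x-\rho'/\rho$, so the limit
symbols of $\cL$ are $D_-(\nu)$ and $D_+(\nu+ia)$. Since $ba^2-ca<0$,
\eqref{disp} shows that (F3) now applies with $\Omega=\{\Re s\ge0\}$. Thus the
spectrum on $Y^0$ in this half-plane consists of isolated eigenvalues of finite
multiplicity. Their generalized eigenfunctions lie in $Y^2\subset H^2$. By the
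first paragraph, only $s=0$ can occur. It does occur, as $\varphi\in Y^2$ by
Lemma \ref{profile}, and it is algebraically simple by Assumption \ref{A4}.

Write the spectral projector as $v\mapsto\ell_0(v)\varphi$; it is real because
$L$ is. For $t\le1$ the estimates follow from (F1). For $t\ge1$ they follow from
(F1), (F2) and $R_0(t)=e^LR_0(t-1)$.
\end{proof}

\section{Semigroup estimates}\label{secsemi}

We begin with the constant coefficient flow, observed on $\R_+=[0,\infty)$ only.

\begin{lemma}\label{transport}
For $0\le\kappa\le n$, $v\in H^1_n$ and $t\ge0$,
\[
 \|e^{tL_+}v\|_{H^1_\kappa(\R_+)}\le C(1+t)^{\kappa-n}\|v\|_{H^1_n}.
\]
\end{lemma}

\begin{proof}
For $t>0$ the Fourier transform gives
\[
 (e^{tL_+}v)(x)=\int_\R\Gamma(t,y)\,v(x+ct-y)\,dy,\qquad
 \Gamma(t,y)=\frac1{2\pi}\int_\R e^{i\nu y}e^{t(C_+-\nu^2A)}\,d\nu .
\]
By Lemma \ref{symbol} we may move the last integral to the line $\R+i\xi$. The
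choice $\xi=y/(2bt)$ yields
\[
 |\Gamma(t,y)|\le Ct^{-1/2}e^{b\xi^2t-\xi y}=Ct^{-1/2}e^{-y^2/(4bt)} .
\]
Let $x\ge0$. From $x+ct\le\eta(x+ct-y)+|y|$ and
$|y|\le\frac{ct}2+\frac{y^2}{2ct}$ we obtain, since $c>0$ and $\eta\ge1$,
\[
 1+x+t\le C\,(1+y^2/t)\,\eta(x+ct-y).
\]
Consequently
\[
 (1+x+t)^n\,|(e^{tL_+}v)(x)|
 \le C\int_\R t^{-1/2}(1+y^2/t)^ne^{-y^2/(4bt)}\,|(\eta^nv)(x+ct-y)|\,dy .
\]
By scaling, the $L^1$-norm of the kernel on the right does not depend on $t$.
Young's inequality therefore bounds the $L^2(\R_+)$-norm of the left-hand side
by $C\|v\|_{L^2_n}$. The same applies to $v_x$, because $\partial_x$ commutes
with $e^{tL_+}$. Finally, $\eta(x)^\kappa(1+t)^{n-\kappa}\le(1+x+t)^n$.
\end{proof}

\begin{theorem}\label{linear}
Let $k\ge1$, $p>0$ and $n=k+p$. There is a bounded linear functional
$\ell:H^1_n\to\R$ with $\ell(\varphi)=1$ such that
$R(t)v:=e^{tL}v-\ell(v)\varphi$ satisfies
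\begin{equation}\label{linest}
 \|R(t)v\|_{H^1_k}\le C(1+t)^{-p}\|v\|_{H^1_n},\qquad v\in H^1_n,\ t\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $\|v\|_{H^1_n}\le1$. The operator
\[
 B:=L\chi-\chi L_+
 =2\chi'A\partial_x+\chi''A+c\chi'I+\chi\big(DF(v_\star)-DF(v_\infty)\big)
\]
is of first order. Its coefficients vanish for $x\le0$ and are
$O(e^{-\mu_\star x})$ by Lemma \ref{profile}. As $a<\mu_\star$, it maps
$H^1(\R_+)$ boundedly into $Y^0$. Put $h(s)=Be^{sL_+}v$ and $v_-=(1-\chi)v$.
Lemma \ref{transport} with $\kappa=0$, and the fact that $v_-$ vanishes for
$x\ge1$, give
\begin{equation}\label{source}
 \|h(s)\|_{Y^0}\le C(1+s)^{-n},\qquad \|v_-\|_{Y^1}\le C .
\end{equation}
The derivative of $s\mapsto e^{(t-s)L}\chi e^{sL_+}v\in L^2$ on $(0,t)$ is
$-e^{(t-s)L}h(s)$. Integration gives the precise form of \eqref{idea}:
\[
 e^{tL}v=\chi e^{tL_+}v+e^{tL}v_-+\int_0^te^{(t-s)L}h(s)\,ds .
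\]
Define $\ell(v)=\ell_0(v_-)+\int_0^\infty\ell_0(h(s))\,ds$. This is linear in
$v$, and it is bounded by \eqref{source} since $n>1$. Then
\[
 R(t)v=\chi e^{tL_+}v+R_0(t)v_-+\int_0^tR_0(t-s)h(s)\,ds
       -\varphi\int_t^\infty\ell_0(h(s))\,ds .
\]
We apply Lemma \ref{transport} with $\kappa=k$ to the first term, and Lemma
\ref{gap}, \eqref{source} and $Y^1\subset H^1_k$ to the others:
\[
 \|R(t)v\|_{H^1_k}\le C\Big((1+t)^{-p}+e^{-\beta t}
 +\int_0^t\frac{e^{-\beta(t-s)}}{(t-s)^{1/2}}\,\frac{ds}{(1+s)^n}
 +(1+t)^{1-n}\Big).
\]
The integral is at most $C(1+t)^{-n}$, because $1+t\le(1+s)(1+t-s)$. As
$n-1\ge p$, this proves \eqref{linest}. For $v=\varphi$ we have
$R(t)\varphi=(1-\ell(\varphi))\varphi$, so \eqref{linest} forces
$\ell(\varphi)=1$.
\end{proof}

\section{Decomposition of the solution and the nonlinearity}\label{secdec}

From now on $1\le p\le k$ and $n=k+p$, so that $n\le2k$. Let
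$u_0\in H^2_k\cap H^1_n$. For a constant $\tau\in[-1,1]$, still to be chosen,
substitute $u(x+\tau,t)=v_\star(x)+z(x,t)$. By translation invariance,
\eqref{IVP} is equivalent to
\begin{equation}\label{zeq}
 z_t=Lz+N(z),\qquad z(0)=\zeta_\tau:=(v_\star+u_0)(\cdot+\tau)-v_\star,
\end{equation}
where $N(z)=F(v_\star+z)-F(v_\star)-DF(v_\star)z$. Thus $\tau$ enters only
through the initial value. Translations by $|\tau|\le1$ are uniformly bounded
and strongly continuous on the algebraically weighted spaces. By Lemma
\ref{profile} and Taylor's formula, $\zeta_\tau$ lies in $H^2_k$, depends
continuously on $\tau$ in $H^1_n$, and satisfies
\begin{equation}\label{data}
 \|\zeta_\tau-\tau\varphi\|_{H^1_n}\le C\big(\tau^2+\|u_0\|_{H^1_n}\big).
\end{equation}
As in \cite[Section 5]{BD24}, the weight lost in \eqref{linest} is recovered
because $N$ is quadratic.

\begin{lemma}\label{quad}
For $z,\tilde z$ in the unit ball of $H^1_k$,
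\[
 \|N(z)-N(\tilde z)\|_{H^1_{2k}}
 \le C\big(\|z\|_{H^1_k}+\|\tilde z\|_{H^1_k}\big)\|z-\tilde z\|_{H^1_k}.
\]
\end{lemma}

\begin{proof}
With $y_s=\tilde z+s(z-\tilde z)$ we have
\[
 \eta^{2k}\big(N(z)-N(\tilde z)\big)
 =\int_0^1\!\!\int_0^1D^2F(v_\star+ry_s)
   \big[\eta^ky_s,\eta^k(z-\tilde z)\big]\,dr\,ds .
\]
Since $F\in C^3$ and $H^1\subset L^\infty$, the coefficient $D^2F(v_\star+ry_s)$
is uniformly bounded in $L^\infty$, and its $x$-derivative is uniformly bounded
in $L^2$. It is therefore a bounded multiplier on $H^1$. The claim follows
because $H^1$ is an algebra.
\end{proof}

\section{Nonlinear stability}\label{secnl}

We first solve the integral form of \eqref{zeq} up to a multiple of $\varphi$,
and then choose $\tau$ so that this multiple vanishes. Let $Z$ be the Banach
space of all $z\in C([0,\infty),H^1_k)$ with
\[
 \|z\|_Z:=\sup_{t\ge0}\,(1+t)^p\|z(t)\|_{H^1_k}<\infty .
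\]

\begin{lemma}\label{fixed}
For every $\zeta$ in a sufficiently small ball around $0$ in $H^1_n$ there are
$z\in Z$ and $Q(\zeta)\in\R$ such that
\begin{equation}\label{mild}
 z(t)=e^{tL}\zeta+\int_0^te^{(t-s)L}N(z(s))\,ds
      -\big(\ell(\zeta)+Q(\zeta)\big)\varphi,\qquad t\ge0 .
\end{equation}
The function $Q$ is continuous, $|Q(\zeta)|\le C\|\zeta\|_{H^1_n}^2$, and
$\|z\|_Z\le C\|\zeta\|_{H^1_n}$.
\end{lemma}

\begin{proof}
With $Q=\int_0^\infty\ell(N(z(s)))\,ds$, equation \eqref{mild} becomes
$z=R(\cdot)\zeta+\cT(z)$, where
\[
 \cT(z)(t)=\int_0^tR(t-s)N(z(s))\,ds-\varphi\int_t^\infty\ell(N(z(s)))\,ds .
\]
Splitting at $s=t/2$ and using $p\ge1$, we find
\[
 \int_0^t\frac{ds}{(1+t-s)^p(1+s)^{2p}}+\int_t^\infty\frac{ds}{(1+s)^{2p}}
 \le\Big(1+\frac t2\Big)^{-p}+\Big(1+\frac t2\Big)^{1-2p}
 \le\frac{2^{p+1}}{(1+t)^p}.
\]
Since $n\le2k$, Theorem \ref{linear} and Lemma \ref{quad} now show that $\cT$
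maps the unit ball of $Z$ into $Z$, with $\cT(0)=0$ and
\[
 \|\cT(z)-\cT(\tilde z)\|_Z\le C\big(\|z\|_Z+\|\tilde z\|_Z\big)\|z-\tilde z\|_Z .
\]
So $\cT$ has Lipschitz constant $\frac12$ on a small closed ball around $0$.
Moreover, $\|R(\cdot)\zeta\|_Z\le C\|\zeta\|_{H^1_n}$. For small $\zeta$ the
contraction principle gives a solution $z$ in this ball. It depends Lipschitz
continuously on $\zeta$ and satisfies $\|z\|_Z\le2\|R(\cdot)\zeta\|_Z$. The
assertions on $Q$ follow from Lemma \ref{quad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1: The asymptotic phase.}
Let $\varepsilon=\|u_0\|_{H^1_n}$. By \eqref{data}, Lemma \ref{fixed} applies to
$\zeta_\tau$ whenever $|\tau|$ and $\varepsilon$ are below a fixed positive
bound. The function $\Phi(\tau)=\ell(\zeta_\tau)+Q(\zeta_\tau)$ is continuous,
and $\ell(\varphi)=1$ gives
\[
 |\Phi(\tau)-\tau|\le C_1(\varepsilon+\tau^2)
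\]
with $C_1$ independent of $u_0$. Put $\tau_1=2C_1\varepsilon$. If
$\varepsilon_0$ is small, then $C_1(\varepsilon+\tau_1^2)\le\tau_1$, and hence
$\Phi(-\tau_1)\le0\le\Phi(\tau_1)$. So $\Phi$ has a zero $\tau_\infty$ with
$|\tau_\infty|\le2C_1\varepsilon$. For $\zeta=\zeta_{\tau_\infty}$ the last term
in \eqref{mild} vanishes. Thus $z$ is a global mild solution of \eqref{zeq}, and
$\|z\|_Z\le C\varepsilon$.

\smallskip\noindent
\textbf{Step 2: Regularity.}
We have $\zeta_{\tau_\infty}\in H^2_k$ and $N(z)\in C([0,\infty),H^1_k)$. By (F1),
$\|e^{tL}\|_{H^1_k\to H^2_k}$ is integrable on bounded time intervals. Hence
\eqref{mild} shows that $z$ is continuous on $[0,\infty)$ with values in $H^2_k$,
the domain of $L$ in $L^2_k$. A mild solution with this property and with
continuous forcing belongs to $C^1([0,\infty),L^2_k)$ and solves the
differential equation \cite[Ch.~4, Theorem 2.4]{Paz}. With
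$w(x,t)=z(x-\tau_\infty,t)$, the function $u=v_\star(\cdot-\tau_\infty)+w$
therefore solves \eqref{IVP}, has the stated regularity, and satisfies
\eqref{mainest}.

\smallskip\noindent
\textbf{Step 3: Uniqueness.}
Let $u+d$ be another solution on an interval containing $[0,T]$. Then
$d\in C((0,T],H^2)\cap C^1([0,T],L^2)$ and
\begin{equation}\label{diff}
 d_t=Ad_{xx}+cd_x+F(u+d)-F(u),\qquad d(0)=0 .
\end{equation}
If $d$ is bounded on $\R\times(0,T]$, testing with $d$ gives
$\frac{d}{dt}\|d\|_{L^2}^2\le C\|d\|_{L^2}^2$, and so $d=0$. (In this step $C$
may depend on $d$.) Boundedness could only fail as $t\to0$. Suppose that
$|d(\cdot,t)|$ attains the value $1$, and let $J$ be the half-line to the left
of the first such point. On $J$ we have $|F(u+d)-F(u)|\le C|d|$, so
\eqref{diff} gives $\|d_{xx}\|_{L^2(J)}\le C(1+\|d_x\|_{L^2(J)})$. By
interpolation, $\|d_x\|_{L^2(J)}\le C$ uniformly in $t$. Hence
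\[
 1\le2\|d\|_{L^2(J)}\|d_x\|_{L^2(J)}\le C\|d(t)\|_{L^2},
\]
which is impossible for small $t$.
\end{proof}

\begin{remark}\label{phase}
In \cite{BD24} the shift is fixed by a condition
$\Lambda\big(u(t)-v_\star(\cdot-\tau(t))\big)=0$, where $\Lambda$ is a bounded
linear functional on $L^2_k$ with $\Lambda(\varphi)=1$. For any such $\Lambda$,
the function $\Pi(\tau)=\Lambda(v_\star(\cdot-\tau)-v_\star)$ is $C^1$ with
$\Pi'(0)=-1$. For small $\varepsilon_0$ the condition is thus solved by the
$C^1$-function
\[
 \tau(t)=\Pi^{-1}\big(\Pi(\tau_\infty)+\Lambda w(t)\big),
\]
and $|\tau(t)-\tau_\infty|\le C\|w(t)\|_{L^2_k}$. By \eqref{mainest} and Lemma
\ref{profile}, both $|\tau(t)-\tau_\infty|$ and
$\|u(t)-v_\star(\cdot-\tau(t))\|_{H^1_k}$ are then at most
$C(1+t)^{-p}\|u_0\|_{H^1_{k+p}}$.
\end{remark}

\appendix
\section{Proof of Lemma \ref{profile}}\label{app}

We use the fact that an orbit of a $C^1$ vector field which converges to a
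hyperbolic equilibrium does so at an exponential rate. As $x\to-\infty$, the
pair $(v_\star,v_{\star,x})$ tends to the equilibrium $0$ of the stationary
equation, written as a first order system. This equilibrium is hyperbolic,
because $D_-(\nu)$ is invertible for all real $\nu$ by \eqref{disp}.

At $+\infty$ we factor out the rotations, as in \cite{vSH}. For large $x$, the
functions $r=|V_\star|^2\in\R$ and $y=V_\star'/V_\star\in\C\cong\R^2$ solve
\[
 r'=2r\Re y,\qquad \alpha(y'+y^2)+cy+i\omega+G(r)=0,
\]
and they tend to the equilibrium $(r_\infty,0)$, where $r_\infty=|v_\infty|^2$.
An eigenvector $(\hat r,\hat y)\in\C\times\C^2$ of the linearization with
eigenvalue $\lambda$ satisfies
\[
 \lambda\hat r=2r_\infty\hat y_1,\qquad
 (\lambda A+cI)\hat y+\hat r\,\big(g_1'(r_\infty),g_2'(r_\infty)\big)^\top=0 .
\]
If $\lambda=0$, we obtain in turn $\hat y_1=0$, $\hat r=0$ and $\hat y=0$, since
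$g_1'(r_\infty)\neq0$ and $c\neq0$. If $\lambda=i\nu$ with real $\nu\neq0$,
elimination of $\hat r$ gives $D_+(\nu)\hat y=0$. Then $\hat y=0$ by
\eqref{disp}, and so $\hat r=0$. Hence this equilibrium is hyperbolic too, and
$V_\star'=yV_\star$ decays exponentially.

Thus $\varphi$ decays exponentially at both ends. By integration $v_\star$
approaches its limits exponentially, so $F(v_\star)$ decays exponentially as
well. The identities $A\varphi_x=-c\varphi-F(v_\star)$ and $L\varphi=0$ give the
bounds for $\varphi_x$ and $\varphi_{xx}$. \qed

\end{document}
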